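\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sconv}{\mathbin{\bar{*}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\allowdisplaybreaks

\title{Sharp Sumset Bounds With Only One Summand in a Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp Brunn--Minkowski inequality for finite sets, all but one of which are arbitrary. Let $V\subseteq\{0,1,\dots,m\}^d$ have $(m+1)^k$ elements, where $k>0$ is real. Then for $n\le m+1$ and any nonempty finite sets $B_1,\dots,B_n$,
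\[
|V+B_1+\dots+B_n|^{1/k}\;\ge\;|V|^{1/k}+|B_1|^{1/k}+\dots+|B_n|^{1/k}-n .
\]
The same holds if $V$ is a set of solutions of a system $z_i^{m+1}=R_i(z_1,\dots,z_d)$ with $\deg R_i\le m$. For general subsets of a hypercube the inequality was known only for $m=1$. It implies that the sharp hypercube bound of Gon\c{c}alves and Radchenko holds for up to $m+2$ summands as soon as the largest one lies in a hypercube, and this number is optimal. It also implies their bound for any number of summands lying in non-parallel hypercubes. The proof shows that extremizers of a relaxed one-dimensional problem have bounded length, and then uses a variation of the exponents to reduce to the case of bounded supports.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a sharp estimate for how much a subset of a hypercube expands arbitrary finite sets. Write $[m]:=\{0,1,\dots,m\}$. Nonempty finite subsets of a torsion-free abelian group satisfy the Cauchy--Davenport inequality
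\begin{equation}\label{eq:CD}
|A_0+\dots+A_n|\ge |A_0|+\dots+|A_n|-n,
\end{equation}
with equality for parallel arithmetic progressions. One expects much more when the sets are high-dimensional, and large subsets of $[m]^d$ are the model case. Gon\c{c}alves and Radchenko~\cite{GR} recently proved that if $A_j\subseteq[m_j]^d$ and $M=m_1+\dots+m_n$, then
\begin{equation}\label{eq:GR}
|A_1+\dots+A_n|\ge\prod_{j=1}^n|A_j|^{c_j},\qquad c_j=\frac{m_j\log(M+1)}{M\log(m_j+1)},
\end{equation}
with equality for the full hypercubes. This answered a question of Bourgain, Dilworth, Ford, Konyagin and Kutzarova~\cite{BDFKK}. The Boolean case of~\eqref{eq:GR} is due to Woodall~\cite{Wo} and Hajela and Seymour~\cite{HS} for two sets, and to Landau, Logan and Shepp~\cite{LLS} and Brown, Keane, Moran and Pearce~\cite{BKMP} in general. Two subsets of $[2]^d$ were treated by Becker, Ivanisvili, Krachun and Madrid~\cite{BIKM}.

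Inequality~\eqref{eq:GR} needs \emph{every} summand to be confined, in a common system of coordinates. If $m_1$ is fixed and $m_2\to\infty$, then $c_1\to0$, and the information about $A_1$ is lost. In applications, however, one typically finds a single structured set $V$ and has to add it to sets about which nothing is known. This is how Green and Tao~\cite{GT} use the inequality $|A+B+\{0,1\}^d|^{1/d}\ge|A|^{1/d}+|B|^{1/d}$ in their work on the Freiman--Bilu theorem. It is also how P\'alv\"olgyi and Zhelezov~\cite{PZ}, in their work on sums and products, use the theorem of Matolcsi, Ruzsa, Shakan and Zhelezov~\cite{MRSZ} (see also~\cite{GMRSZ}) that
\begin{equation}\label{eq:MRSZ}
|V+A+B|\ge|V|\,|A|^{1/2}|B|^{1/2}
\end{equation}
for all $A,B$ and every subset $V$ of $\{0,1\}^d$ or of a quasicube. The sharp version of~\eqref{eq:MRSZ} with unequal exponents is~\cite[Thm.~1.3]{BIKM}. Hosle and Ivanisvili~\cite{HI} found the best exponent in $|V+B|\ge(|V||B|)^c$ for $V\subseteq\{0,1\}^d$ and unrestricted $B$. For longer sides they solved the corresponding one-dimensional problem for pairs of geometric progressions with a common ratio.

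In all of these sumset inequalities $V$ has two values per coordinate, and the proofs for general $V$ rest on a two-point inequality. Here we prove the sharp inequality for every $m$.

\subsection{Main Results}
The hypothesis on $V$ can be stated in an affine invariant way. Let $m\ge1$ be an integer. We call a finite set $V\subset\CC^d$ \emph{$m$-cubical} if, after an invertible linear change of coordinates, there are a monomial order and $d$ polynomials vanishing on $V$ whose leading monomials are $z_1^{m+1},\dots,z_d^{m+1}$. The following sets, and all their subsets and invertible linear images, are $m$-cubical.
\begin{itemize}
\item The hypercube $[m]^d$, and any product of $d$ sets of size $m+1$.
\item Any set on which, for each $i$, the coordinate $z_i$ takes at most $m+1$ values once $z_1,\dots,z_{i-1}$ are fixed (use interpolation and a lexicographic order). For $m=1$ this includes the quasicubes of~\cite{GMRSZ}.
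\item The solution set of any system $z_i^{m+1}=R_i(z_1,\dots,z_d)$, $1\le i\le d$, with $\deg R_i\le m$ (use a graded order). For instance, $z_1^2=z_2$, $z_2^2=z_1$ gives a triangle together with its centroid, which is not a planar quasicube.
\end{itemize}
Our main result says that one such summand raises~\eqref{eq:CD} to dimension $\log_{m+1}|V|$.

\begin{theorem}\label{thm:main}
Let $V\subset\CC^d$ be $m$-cubical with $|V|\ge2$, and put $k=\log|V|/\log(m+1)$. If $n\le m+1$, then all nonempty finite sets $B_1,\dots,B_n\subset\CC^d$ satisfy
\begin{equation}\label{eq:main}
|V+B_1+\dots+B_n|^{1/k}\ge|V|^{1/k}+|B_1|^{1/k}+\dots+|B_n|^{1/k}-n .
\end{equation}
Equality holds when $V=[m]^d$ and $B_i=[m_i]^d$, for any integers $m_i\ge0$.
\end{theorem}

For $m=1$ and $V\subseteq\{0,1\}^d$ this is equivalent to the set version of~\cite[Thm.~1.3]{BIKM}. Taking $n=m+1$ and using the AM--GM inequality, we get the analogue of~\eqref{eq:MRSZ} for every side length.

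\begin{corollary}\label{cor:PL}
If $V$ is $m$-cubical, then all finite sets $B_1,\dots,B_{m+1}\subset\CC^d$ satisfy
\[
|V+B_1+\dots+B_{m+1}|\ge|V|\,\big(|B_1|\cdots|B_{m+1}|\big)^{1/(m+1)}.
\]
\end{corollary}

The next two corollaries show that most of the hypotheses of~\eqref{eq:GR} can be dropped at no cost in the exponents.

\begin{corollary}\label{cor:largest}
Let $A_1,\dots,A_n\subset\CC^d$ be finite sets such that one of largest cardinality is $m$-cubical. If $n\le m+2$, then
\[
|A_1+\dots+A_n|\ge\big(|A_1|\cdots|A_n|\big)^{\frac{\log(nm+1)}{n\log(m+1)}}.
\]
For every $m\ge1$ and every $n\ge m+3$ this statement is false.
\end{corollary}

\begin{corollary}\label{cor:skew}
For every $n$, inequality~\eqref{eq:GR} holds whenever each $A_j\subset\CC^d$ is $m_j$-cubical, each in its own coordinates. In particular, if $A_j\subseteq[m_j]^d$ and $T_1,\dots,T_n$ are any invertible linear maps, then $|T_1A_1+\dots+T_nA_n|\ge\prod_j|A_j|^{c_j}$.
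\end{corollary}

Theorem~\ref{thm:main} comes from a discrete Pr\'ekopa--Leindler inequality. For finitely supported $f,g\colon\Z^d\to\R_{\ge0}$ let $f\sconv g(w):=\max_{u+v=w}f(u)g(v)$. We call positive exponents $(a;b_1,\dots,b_n)$ \emph{$m$-admissible} if
\begin{equation}\label{eq:adm}
(m+1)^a\,y_1^{b_1}\cdots y_n^{b_n}\le m+1+\sum_{i=1}^n(y_i-1)\qquad\text{for all real }y_1,\dots,y_n\ge1 .
\end{equation}
This forces $a\le1$ and $\sum_ib_i\le1$.

\begin{theorem}\label{thm:func}
Let $(a;b_1,\dots,b_n)$ be $m$-admissible. If $f,g_1,\dots,g_n\colon\Z^d\to\R_{\ge0}$ are finitely supported and $\operatorname{supp}(f)\subseteq[m]^d$, then
\begin{equation}\label{eq:func}
\|f\sconv g_1\sconv\cdots\sconv g_n\|_1\ge\|f\|_{1/a}\,\|g_1\|_{1/b_1}\cdots\|g_n\|_{1/b_n}.
\end{equation}
\end{theorem}

We point out two limits of these results. First, the proof uses the one-dimensional inequalities of~\cite{GR}, so it is not an independent proof of~\eqref{eq:GR}. Second, the log-span conjecture of~\cite{MRSZ} predicts~\eqref{eq:MRSZ} for every $V\subset\Z^d$ with at most $2^j$ points in each $j$-dimensional affine subspace. That hypothesis is weaker than being $1$-cubical, and we do not settle the conjecture.

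\subsection{The strategy and further main results}
Fix numbers $1>x_1>\dots>x_l>0$ and write $x^r=(x_1^r,\dots,x_l^r)$. For $s\in\R_{\ge0}^l$ we use the function introduced in~\cite{GR},
\begin{equation}\label{eq:W}
W(x;s):=1+\sum_{j=1}^l\frac{x_j}{1-x_j}\,(P_{j-1}-P_j),\qquad P_j=x_1^{s_1}\cdots x_j^{s_j},\quad P_0=1,
\end{equation}
and we call $\ell(s):=s_1+\dots+s_l$ the \emph{length} of $s$. When $s$ has integer entries, $W(x;s)$ is the sum of the sequence of $1+\ell(s)$ terms which starts at $1$, takes $s_1$ steps of ratio $x_1$, then $s_2$ steps of ratio $x_2$, and so on. The logarithm of the $1/b$-norm of this sequence is
\[
\La_s(b):=b\log W(x^{1/b};s)\quad(b>0),\qquad\La_s(0):=0,
\]
and we keep this definition for real $s$. By the mixed volume formula of~\cite{GR}, Theorem~\ref{thm:func} reduces to the following statement, in which the lengths of the $t^{(i)}$ are unrestricted.

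\begin{theorem}\label{thm:W}
Let $(a;b_1,\dots,b_n)$ be $m$-admissible and let $\ell(s)\le m$. Then for all $t^{(1)},\dots,t^{(n)}\in\R_{\ge0}^l$,
\begin{equation}\label{eq:Wineq}
\log W\big(x;s+t^{(1)}+\dots+t^{(n)}\big)\ge\La_s(a)+\sum_{i=1}^n\La_{t^{(i)}}(b_i).
\end{equation}
\end{theorem}

There are two obstacles to deducing this from~\cite{GR}. The first is the absence of a bound on the lengths. We remove it by showing that minimizers obey such a bound automatically.

\begin{theorem}\label{thm:length}
Let $0<b<1$ and $s\in\R_{\ge0}^l$. If $t\ne0$ minimizes $\log W(x;s+t)-\La_t(b)$ over $\R_{\ge0}^l$, then
\begin{equation}\label{eq:length}
1+\ell(t)\le b\,\big(1+\ell(s)+\ell(t)\big).
\end{equation}
\end{theorem}

For two geometric progressions with a common ratio, the same threshold appears in the one-step transfer lemma of~\cite{HI}. The content of Theorem~\ref{thm:length} is that it persists, without any loss, for any number of ratios.

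The second obstacle is that the exponents differ. Even for the lengths allowed by~\eqref{eq:length}, the inequality of~\cite{GR} gives $\La_s$ an exponent smaller than $a$, so it does not imply~\eqref{eq:Wineq}. We therefore minimize the difference of the two sides of~\eqref{eq:Wineq} over the exponents as well as over the $t^{(i)}$. Both inequalities are equalities for hypercubes, and this gives a linear relation between the two sets of exponents. At a minimum, this relation and the convexity of $\La$ show that changing from one set to the other costs nothing. Differentiation in the exponent is familiar from hypercontractivity~\cite{Gro}, although we use no logarithmic Sobolev inequality.

We now deduce the results on sets from Theorem~\ref{thm:func}. Here and later we use two elementary facts:
\begin{align}
&y\mapsto\frac{\log(1+\rho y)}{\log(1+y)}\ \text{ is non-increasing on $(0,\infty)$ when }\rho\ge1,\label{eq:E1}\\
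&y\mapsto\frac{y\log y}{y-1}\ \text{ is increasing on }(1,\infty).\label{eq:E2}
\end{align}
They hold because $u\mapsto\log(1+\rho(e^u-1))$ is concave and $y\mapsto y\log y$ is convex.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:degen} in the Appendix, there are sets $V'\subseteq[m]^d$ and $B_i'\subset\Z^d$, of the same sizes as $V$ and $B_i$, whose sumset is no larger than $V+\sum_iB_i$. Put
\[
N_i=|B_i|^{1/k},\qquad L=m+1-n+\sum_iN_i,\qquad b_i=\frac{N_i}{L},\qquad(m+1)^a=\frac{L}{\prod_iN_i^{b_i}}.
\]
Since $n\le m+1$, the number $b_0=(m+1-n)/L$ is nonnegative, and $b_0+\dots+b_n=1$. As $N_i<L$, we have $a>0$. The weighted AM--GM inequality gives
\[
m+1-n+\sum_iy_i=L\Big(b_0+\sum_ib_i\frac{y_i}{N_i}\Big)\ge L\prod_i\Big(\frac{y_i}{N_i}\Big)^{b_i},
\]
which is~\eqref{eq:adm}. Applying Theorem~\ref{thm:func} to indicator functions, we obtain
\[
\boxed{\ \Big|V+\sum_iB_i\Big|\ge\Big|V'+\sum_iB_i'\Big|\overset{\eqref{eq:func}}{\ge}|V|^a\prod_i|B_i|^{b_i}=\Big((m+1)^a\prod_iN_i^{b_i}\Big)^k=L^k.\ }
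\]
Since $|V|^{1/k}=m+1$, this is~\eqref{eq:main}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:largest}]
We may assume that the sets are nonempty and that the largest has $(m+1)^k$ elements with $k>0$. Let $G\in(1,m+1]$ be the geometric mean of the numbers $|A_j|^{1/k}$. By Theorem~\ref{thm:main}, the AM--GM inequality and~\eqref{eq:E1},
\[
\log|A_1+\dots+A_n|\ge k\log\big(1+n(G-1)\big)\ge k\log G\cdot\frac{\log(nm+1)}{\log(m+1)},
\]
as claimed. Now let $n\ge m+3$. In $\Z^{d+1}$ take $A_1=[m]^d\times\{0\}$, and let each other $A_j$ consist of $(m+1)^d$ consecutive points of the last axis. The sumset has at most $n(m+1)^{2d}$ elements. For large $d$ this is less than $(nm+1)^d$, because $nm+1>(m+1)^2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:skew}]
Assume the sets are nonempty, and order them so that $k_j=\log|A_j|/\log(m_j+1)$ is non-decreasing. We must show that
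\[
\log|A_1+\dots+A_n|\ge\frac{\log(M+1)}{M}\sum_jm_jk_j .
\]
This is trivial if $n=1$ or $k_n=0$. Otherwise we use induction on $n$. Write $m=m_n$, $k=k_n$, $N=M+1-m$, and define $\theta\in[0,1]$ by $\sum_{j<n}m_jk_j=(N-1)\theta k$. The set $B=A_1+\dots+A_{n-1}$ has at least $N^{\theta k}$ elements, so Theorem~\ref{thm:main} gives $|A_n+B|\ge(N^\theta+m)^k$. It remains to check that
\[
\log(N^\theta+m)\ge\frac{(N-1)\theta+m}{N+m-1}\log(N+m).
\]
The left side is convex in $\theta$, the right side is affine, and they agree at $\theta=1$. By~\eqref{eq:E2} the left side has the smaller derivative there, so the inequality holds for $\theta\le1$.
\end{proof}

\subsection{Organization of the paper}
Section~\ref{sec:length} contains the proof of Theorem~\ref{thm:length}. In Section~\ref{sec:exp} we state the results we need from~\cite{GR} and prove Theorems~\ref{thm:W} and~\ref{thm:func}. The Appendix contains two standard reductions, from cubical sets to hypercubes and from $\Z^d$ to $\Z$.

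\section{Lengths of minimizers}\label{sec:length}
In this section we prove Theorem~\ref{thm:length}.

\subsection{An integral representation}
Write $x_j=e^{-\tau_j}$, so that $0<\tau_1<\dots<\tau_l$, and put
\[
c(\tau):=\frac1{1-e^{-\tau}},\qquad P_s(\tau):=\prod_{j\colon\tau_j\le\tau}x_j^{s_j}\qquad(\tau>0).
\]
The step function $P_s$ is positive, non-increasing and equal to $1$ near $0$, and $P_{s+t}=P_sP_t$. For $r>0$ let $\mu_r$ be the measure on $(0,\infty)$ with $\mu_r([\tau,\infty))=c(r\tau)-1$, and let $\mu=\mu_1$. Since $x_j^r/(1-x_j^r)=c(r\tau_j)-1$, summing over the jumps of $P_s$ gives
\begin{equation}\label{eq:int}
W(x^r;s)=1+\int_0^\infty(1-P_s^r)\,d\mu_r,\qquad\ell(s)=\int_0^\infty(-\log P_s)\,\frac{d\tau}{\tau^2}.
\end{equation}
In particular $W(x^r;s)$ is non-decreasing in each $s_j$, and
\begin{equation}\label{eq:Wbounds}
1\le W(x^r;s)\le c(r\tau_1).
\end{equation}
The measure $\mu$ is related to $d\tau/\tau^2$ by
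\begin{equation}\label{eq:omega}
d\mu=\omega(\tau)\frac{d\tau}{\tau^2},\qquad\omega(\tau)=\Big(\frac{\tau/2}{\sinh(\tau/2)}\Big)^2,
\end{equation}
where $\omega$ is decreasing and at most $1$.

\subsection{Proof of Theorem~\ref{thm:length}}
Put $r=1/b>1$. Then~\eqref{eq:length} reads
\begin{equation}\label{eq:length2}
(r-1)\ell(t)\le\ell(s)-(r-1).
\end{equation}

\textbf{Step 1.} (Stationarity). Let $\si_1<\dots<\si_h$ be those $\tau_j$ for which $t_j>0$. Put $\si_{h+1}=\infty$ and $I_j=[\si_j,\si_{j+1})$. Write $P=P_s$ and $Q=P_t$. The function $Q$ equals $Q_0=1$ on $(0,\si_1)$ and a constant $Q_j$ on $I_j$, where $1>Q_1>\dots>Q_h>0$. Let
\[
U=W(x;s+t)=1+\int(1-PQ)\,d\mu,\qquad U_r=W(x^r;t)=1+\int(1-Q^r)\,d\mu_r.
\]
By moving the positive entries of $t$ we can perturb $Q_1,\dots,Q_h$ independently. So the derivative of $\log U-\frac1r\log U_r$ in each $Q_j$ vanishes:
\begin{equation}\label{eq:EL}
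\frac1U\int_{I_j}P\,d\mu=\frac{Q_j^{r-1}\mu_r(I_j)}{U_r}\qquad(1\le j\le h).
\end{equation}
Multiply by $Q_j$, sum over $j$, and add $1$ to both sides. The result is
\begin{equation}\label{eq:EL0}
\frac1U\Big(c(\si_1)+\int_0^{\si_1}(1-P)\,d\mu\Big)=\frac{c(r\si_1)}{U_r}.
\end{equation}
Define
\begin{align*}
\pi_0&=1+\frac1{c(\si_1)}\int_0^{\si_1}(1-P)\,d\mu, &\rho_0&=\frac{c(\si_1)}{c(r\si_1)},\\
\pi_j&=\frac1{\mu(I_j)}\int_{I_j}P\,d\mu, &\rho_j&=\frac{\mu(I_j)}{\mu_r(I_j)}\qquad(1\le j\le h).
\end{align*}
Then~\eqref{eq:EL} and~\eqref{eq:EL0} say that $Q_j^{r-1}=(U_r/U)\,\pi_j\rho_j$ for all $0\le j\le h$. Since $\ell(t)=\sum_j\si_j^{-1}\log(Q_{j-1}/Q_j)$, we get
\begin{equation}\label{eq:split}
(r-1)\ell(t)=\Sigma_1-\Sigma_2,\qquad
\Sigma_1=\sum_{j=1}^h\frac1{\si_j}\log\frac{\pi_{j-1}}{\pi_j},\quad
\Sigma_2=\sum_{j=1}^h\frac1{\si_j}\log\frac{\rho_j}{\rho_{j-1}}.
\end{equation}

\textbf{Step 2.} (Averaging shortens). We show that $\Sigma_1\le\ell(s)$. Summation by parts gives
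\[
\Sigma_1=\frac{\log\pi_0}{\si_1}+\sum_{j=1}^h(-\log\pi_j)\int_{I_j}\frac{d\tau}{\tau^2}.
\]
Using $\log y\le y-1$, $\si_1c(\si_1)\ge1$ and $\omega\le1$, we have
\[
\frac{\log\pi_0}{\si_1}\le\int_0^{\si_1}(1-P)\,d\mu\le\int_0^{\si_1}(-\log P)\,\frac{d\tau}{\tau^2}.
\]
For $j\ge1$ let $\nu_j$ be the probability measure on $I_j$ proportional to $d\tau/\tau^2$. Both $P$ and $\omega$ are non-increasing, so~\eqref{eq:omega} and Chebyshev's integral inequality give
\[
\pi_j=\frac{\int P\omega\,d\nu_j}{\int\omega\,d\nu_j}\ge\int P\,d\nu_j .
\]
By Jensen's inequality, $-\log\pi_j\le\int(-\log P)\,d\nu_j$. Adding up these bounds and using~\eqref{eq:int} yields $\Sigma_1\le\ell(s)$.

\textbf{Step 3.} (The two ends). We show that $\Sigma_2\ge r-1$. Let
\[
\chi(\tau)=\log\frac{\sinh(r\tau/2)}{\sinh(\tau/2)},\qquad\chi_j=\chi(\si_j).
\]
The function $\chi$ is increasing, because $y\coth y$ is increasing and $r>1$. For $\si<\si'$ we have
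\[
c(\si)=\frac{e^{\si/2}}{2\sinh\frac\si2},\qquad c(\si)-1=\frac{e^{-\si/2}}{2\sinh\frac\si2},\qquad
c(\si)-c(\si')=\frac{\sinh\frac{\si'-\si}2}{2\sinh\frac\si2\sinh\frac{\si'}2}.
\]
Therefore
\begin{gather*}
\log\rho_0=\chi_1-\tfrac{r-1}2\si_1,\qquad\log\rho_h=\chi_h+\tfrac{r-1}2\si_h,\\
\log\rho_j=\chi_j+\chi_{j+1}-\chi(\si_{j+1}-\si_j)\qquad(1\le j<h).
\end{gather*}
In $\Sigma_2$ write $\log(\rho_j/\rho_{j-1})=(\log\rho_j-\chi_j)+(\chi_j-\log\rho_{j-1})$. The terms containing $\rho_0$ and $\rho_h$ contribute $(r-1)/2$ each, and we find
\[
\Sigma_2=r-1+\sum_{j=1}^{h-1}\bigg(\frac{\chi_{j+1}-\chi(\si_{j+1}-\si_j)}{\si_j}-\frac{\chi_j-\chi(\si_{j+1}-\si_j)}{\si_{j+1}}\bigg).
\]
In each summand the first numerator is positive and exceeds the second, and $\si_j<\si_{j+1}$. Hence $\Sigma_2\ge r-1$. Together with~\eqref{eq:split} and Step~2 this proves~\eqref{eq:length2}.\qed

\section{Variation of the exponents}\label{sec:exp}
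In this section we prove Theorems~\ref{thm:W} and~\ref{thm:func}.

\subsection{Convexity in the exponent}
For integer $s$ the next lemma follows from the monotonicity and log-convexity of $p$-norms. For real $s$ there is no underlying sequence, and we need a different argument.

\begin{lemma}\label{lem:convex}
For every $s\in\R_{\ge0}^l$, the function $\La_s$ is smooth, non-decreasing and convex on $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $u(r)=\log W(x^r;s)$, which is smooth and nonnegative. At $b=1/r$ we have $\La_s'=u-ru'$ and $\La_s''=r^3u''$. So it suffices to prove that $u'\le0$ and $u''\ge0$.

This is clear for $s=0$. We raise the entries of $s$ from $0$ to their final values one at a time, starting from the last. Consider the vector $s(y)=(0,\dots,0,y,s_{j+1},\dots,s_l)$ and put $\tau=\tau_j$. By~\eqref{eq:W},
\[
W(x^r;s(y))=c(r\tau)+e^{-r\tau y}\big(W(x^r;s(0))-c(r\tau)\big).
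\]
Hence $u=\log W(x^r;s(y))$ satisfies $\partial_yu=\beta(r\tau)e^{-u}-r\tau$, where
\[
\beta(z)=zc(z)=\frac z2+\frac z2\coth\frac z2=z+\frac z{e^z-1}.
\]
These expressions show that $0\le\beta'\le1$ and $\beta''\ge0$ on $(0,\infty)$. We differentiate in $r$, with $\beta$ and its derivatives evaluated at $r\tau$:
\begin{align*}
\partial_yu'+\beta e^{-u}u'&=\tau(\beta'e^{-u}-1),\\
\partial_yu''+\beta e^{-u}u''&=e^{-u}\big(\tau^2\beta''-2\tau\beta'u'+\beta(u')^2\big).
\end{align*}
The first right side is nonpositive, so by an integrating factor the property $u'\le0$ persists as $y$ increases. The second right side is then nonnegative, so $u''\ge0$ persists as well.
\end{proof}

\subsection{The case of bounded lengths}
The following proposition lists everything that we use from~\cite{GR}.

\begin{proposition}[Gon\c{c}alves--Radchenko]\label{prop:GR}\leavevmode
\begin{enumerate}
\item[(a)] For $0\le i\le n$, let $f_i\colon\Z\to\R_{\ge0}$ have support $[m_i]$, be strictly decreasing there, and satisfy $f_i(0)=1$. Then there are $1>x_1>\dots>x_l>0$ and $s^{(i)}\in\R_{\ge0}^l$ with $\ell(s^{(i)})\le m_i$ such that
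\[
\|f_0\sconv\cdots\sconv f_n\|_1\ge W\Big(x;\sum_is^{(i)}\Big),\qquad\|f_i\|_p^p\le W(x^p;s^{(i)})\quad\text{for all }p\ge1 .
\]
\item[(b)] The function $s\mapsto\log W(x;s)$ is concave on $\R_{\ge0}^l$.
\item[(c)] If $\rho,q\ge1$ and $(1+\rho\ell(s))^{1/\rho}=(1+\ell(s))^{1/q}$, then $W(x;\rho s)^{1/\rho}\ge W(x^q;s)^{1/q}$.
\end{enumerate}
\end{proposition}

Part (a) combines the lower bound for the sup-convolution by the lattice path norm with Theorem~3, Lemma~9 and Lemma~11 of~\cite{GR}. There $(x,s^{(i)})$ are the exponential parameters of the polygon attached to $f_i$. Each $x_j$ has the form $\sum_{u<w\le v}f_i(w)\big/\sum_{u\le w<v}f_i(w)$, and so it is less than $1$ for strictly decreasing $f_i$. Part (b) is~\cite[Cor.~10]{GR}, and part (c) is~\cite[Thm.~12]{GR} with $\alpha=1$, $r=\rho$ and $\beta=p=q$.

We need the form of~\eqref{eq:GR} in which the side lengths are real numbers. It follows by the same argument as in~\cite{GR}.

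\begin{lemma}\label{lem:real}
Let $s^{(i)}\in\R_{\ge0}^l$ be finitely many vectors, let $M_i>0$ be real numbers with $\ell(s^{(i)})\le M_i$, and put $L=1+\sum_iM_i$. Then
\[
\log W\Big(x;\sum_is^{(i)}\Big)\ge\sum_i\La_{s^{(i)}}(c_i),\qquad c_i=\frac{M_i\log L}{(L-1)\log(1+M_i)}.
\]
\end{lemma}
\begin{proof}
Put $\rho_i=(L-1)/M_i\ge1$, so that $\sum_i1/\rho_i=1$. By Proposition~\ref{prop:GR}(b), the left side is at least $\sum_i\rho_i^{-1}\log W(x;\rho_is^{(i)})$. Indices with $s^{(i)}=0$ contribute $0$ to both sides. For the others define
\[
\frac1{q_i}=\frac{\log(1+\rho_i\ell(s^{(i)}))}{\rho_i\log(1+\ell(s^{(i)}))}.
\]
Then $1/q_i\le1$ by Bernoulli's inequality, and $1/q_i\ge c_i$ by~\eqref{eq:E1}. Proposition~\ref{prop:GR}(c) and Lemma~\ref{lem:convex} give $\rho_i^{-1}\log W(x;\rho_is^{(i)})\ge\La_{s^{(i)}}(1/q_i)\ge\La_{s^{(i)}}(c_i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:W}}
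Denote the given exponents by $(a^*;b_1^*,\dots,b_n^*)$. Replacing $b^*$ by $(1-\ep)b^*$ preserves~\eqref{eq:adm}, so by continuity we may assume that $\sum_ib_i^*<1$. Let $K=\prod_i[0,b_i^*]$. The vectors $x$ and $s$ stay fixed throughout.

\textbf{Step 1.} (The best exponent). For $b\in K$ and $y\in[1,\infty)^n$ put
\[
L(y)=m+1+\sum_i(y_i-1),\qquad F(y,b)=\log L(y)-\sum_ib_i\log y_i .
\]
Since $y_i\le L(y)$, we have $F(y,b)\ge(1-\sum_ib_i^*)\log L(y)$. So $F(\cdot,b)$ attains a positive minimum at some point $N$. With $L=L(N)$, the first order conditions are $N_i=\max(1,b_iL)$. Thus $L$ is a zero of
\begin{equation}\label{eq:H}
H_b(\lambda):=\lambda-m-1-\sum_i\max(0,b_i\lambda-1).
\end{equation}
This function of $\lambda$ is increasing, with slopes at least $1-\sum_ib_i^*>0$. Hence $L=L(b)$ and $N=N(b)$ are unique and depend continuously on $b$. Define $a(b)>0$ by
\begin{equation}\label{eq:ab}
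a(b)\log(m+1)=F(N(b),b)=\log L-\sum_ib_i\log N_i .
\end{equation}
By minimality, the change in the right side from $b$ to $b'$ lies between $-\sum_i(b_i'-b_i)\log N_i(b')$ and $-\sum_i(b_i'-b_i)\log N_i(b)$. Therefore $a$ is continuously differentiable on $K$, and
\begin{equation}\label{eq:da}
\frac{\partial a}{\partial b_i}=-\frac{\log N_i}{\log(m+1)}.
\end{equation}
Admissibility means that $a^*\le a(b^*)$. As $\La_s$ is non-decreasing, it suffices to show that
\[
D(t,b):=\log W\Big(x;s+\sum_it^{(i)}\Big)-\La_s(a(b))-\sum_i\La_{t^{(i)}}(b_i)
\]
is nonnegative for all $b\in K$ and all $t=(t^{(1)},\dots,t^{(n)})$.

\textbf{Step 2.} (A minimizer exists). Allow the entries of $t$ to be $\infty$, with $x_j^\infty=0$. By~\eqref{eq:W} and~\eqref{eq:Wbounds}, $D$ is continuous on the compact space $[0,\infty]^{ln}\times K$. Let $(t,b)$ be a point where it is minimal. If $b_i=0$, then replacing $t^{(i)}$ by $0$ does not increase $D$, so we assume that $t^{(i)}=0$ for such $i$.

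We claim that all entries of $t$ are finite. If not, let $j$ be the least index for which $J=\{i\colon t_j^{(i)}=\infty\}$ is nonempty. For $i\in J$ the later entries of $t^{(i)}$ do not affect $D$, and we set them equal to $\infty$. Now for each $i\in J$ replace $t_j^{(i)}$ by the finite number $y$ with $x_j^y=\ep^{b_i}$. In formula~\eqref{eq:W} for $W(x;s+\sum_it^{(i)})$ only $P_j$ changes. It goes from $0$ to a positive constant times $\ep^\gamma$, where $0<\gamma=\sum_{i\in J}b_i<1$. The coefficient of $P_j$ is
\[
\frac{x_{j+1}}{1-x_{j+1}}-\frac{x_j}{1-x_j}<0\qquad(x_{l+1}:=0).
\]
On the other hand, each $W(x^{1/b_i};t^{(i)})$ with $i\in J$ changes by $O(\ep)$. So $D$ decreases when $\ep$ is small, which is a contradiction.

\textbf{Step 3.} (The minimizer is short). From now on $a$, $L$ and $N_i$ are evaluated at the minimizing $b$. Put $\lambda=1+\ell(s)+\sum_i\ell(t^{(i)})$. If $t^{(i)}\ne0$, then $0<b_i<1$, and Theorem~\ref{thm:length} applies to $t^{(i)}$ with $s+\sum_{i'\ne i}t^{(i')}$ in place of $s$. So for every $i$ we have
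\[
\ell(t^{(i)})\le\max(0,b_i\lambda-1).
\]
Summing over $i$ and using $\ell(s)\le m$ gives $H_b(\lambda)\le0$, that is, $\lambda\le L$. Consequently
\begin{equation}\label{eq:short}
\ell(t^{(i)})\le N_i-1\qquad(1\le i\le n).
\end{equation}

\textbf{Step 4.} (Changing the exponents). Let $I=\{i\colon N_i>1\}$. By~\eqref{eq:short}, $t^{(i)}=0$ for $i\notin I$. We apply Lemma~\ref{lem:real} to $s$, with the bound $m$, and to the $t^{(i)}$ with $i\in I$, with the bounds $N_i-1$. These bounds add up to $L-1$. The resulting exponents are
\[
c_0=\frac{m\log L}{(L-1)\log(m+1)},\qquad c_i=\frac{(N_i-1)\log L}{(L-1)\log N_i}\quad(i\in I).
\]
Using the convexity from Lemma~\ref{lem:convex}, we obtain
\begin{equation}\label{eq:tangent}
\begin{aligned}
D(t,b)&\ge\La_s(c_0)-\La_s(a)+\sum_{i\in I}\big(\La_{t^{(i)}}(c_i)-\La_{t^{(i)}}(b_i)\big)\\
&\ge(c_0-a)\La_s'(a)+\sum_{i\in I}(c_i-b_i)\La_{t^{(i)}}'(b_i).
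\end{aligned}
\end{equation}
We have $c_0\log(m+1)+\sum_{i\in I}c_i\log N_i=\log L$. Comparing this with~\eqref{eq:ab} and~\eqref{eq:da} gives
\[
c_0-a=\sum_{i\in I}(c_i-b_i)\frac{\partial a}{\partial b_i}.
\]
So~\eqref{eq:tangent} becomes
\[
D(t,b)\ge-\sum_{i\in I}(c_i-b_i)\frac{\partial D}{\partial b_i}(t,b).
\]
Let $i\in I$. Then $b_i=N_i/L$ with $1<N_i<L$, so $c_i\ge b_i$ by~\eqref{eq:E2}. Moreover $b_i>0$ can be decreased without leaving $K$, so minimality gives $\partial D/\partial b_i\le0$. Hence the minimum of $D$ is nonnegative.\qed

\subsection{Proof of Theorem~\ref{thm:func}}
By Proposition~\ref{prop:tensor} in the Appendix, we may assume that $d=1$ and that each function is supported on an interval starting at $0$ and is non-increasing there. We may also assume that no function vanishes identically, and by homogeneity that each equals $1$ at $0$. Multiplying the value at $w$ by $(1-\ep)^w$ and letting $\ep\to0$, we may take them strictly decreasing on their supports. Proposition~\ref{prop:GR}(a) now provides $x$ and vectors $s,t^{(1)},\dots,t^{(n)}$ for $f,g_1,\dots,g_n$, with $\ell(s)\le m$. Since $a\le1$ and $b_i\le1$, that proposition and Theorem~\ref{thm:W} give
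\begin{align*}
\log\|f\sconv g_1\sconv\cdots\sconv g_n\|_1&\ge\log W\Big(x;s+\sum_it^{(i)}\Big)\\
&\ge\La_s(a)+\sum_i\La_{t^{(i)}}(b_i)\ge\log\|f\|_{1/a}+\sum_i\log\|g_i\|_{1/b_i}.
\end{align*}
This is~\eqref{eq:func}.\qed

\section{Appendix}
The first reduction replaces a finite set by the exponents of its standard monomials. The construction is classical in multivariate interpolation~\cite{dBR} and in the theory of Newton--Okounkov bodies~\cite{KK}; see also~\cite{Gu}.

\begin{proposition}\label{prop:degen}
Fix a monomial order. To each nonempty finite set $A\subset\CC^d$ one can attach a set $\Gamma(A)\subset\Z_{\ge0}^d$ so that
\[
|\Gamma(A)|=|A|,\qquad\Gamma(A)+\Gamma(B)\subseteq\Gamma(A+B).
\]
If polynomials with leading monomials $z_1^{m+1},\dots,z_d^{m+1}$ vanish on $A$, then $\Gamma(A)\subseteq[m]^d$.
\end{proposition}
\begin{proof}
Let $E_A$ be the span of the power series $e^{v\cdot\xi}\in\CC[[\xi_1,\dots,\xi_d]]$, $v\in A$. It has dimension $|A|$. For a nonzero series $F=\sum_\alpha F_\alpha\xi^\alpha$, let $\nu(F)$ be the least $\alpha$ in the monomial order with $F_\alpha\ne0$. Put $\Gamma(A)=\nu(E_A\setminus\{0\})$. Gaussian elimination gives $|\Gamma(A)|=\dim E_A$. The inclusion follows from $\nu(FG)=\nu(F)+\nu(G)$ and $E_AE_B\subseteq E_{A+B}$.

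For the last claim, suppose that $F\in E_A$ has $\nu(F)=\alpha$ with $\alpha_i\ge m+1$ for some $i$. Multiplying the $i$-th polynomial by a monomial and a scalar, we get a polynomial $R$ with leading term $z^\alpha$ that vanishes on $A$. Since $R(\partial)e^{v\cdot\xi}=R(v)e^{v\cdot\xi}$, we have $R(\partial)F=0$. But $\alpha$ is the only exponent occurring in both $R$ and $F$, so the constant term of $R(\partial)F$ is $\alpha!\,F_\alpha\ne0$, a contradiction.
\end{proof}

The second reduction is taken from~\cite[Thm.~2.1 and Lemma~2.2]{BIKM}; see also~\cite{BDFKK,MRSZ}.

\begin{proposition}\label{prop:tensor}
It suffices to prove Theorem~\ref{thm:func} for $d=1$ and for functions that are supported in $\Z_{\ge0}$ and non-increasing there.
\end{proposition}
\begin{proof}
Write $g_0=f$ and $b_0=a$. First let $d=1$. For $y>0$, the set $\{g_0\sconv\cdots\sconv g_n\ge y\}$ is the union of the sumsets $\sum_i\{g_i\ge y_i\}$ over all positive $y_i$ with $y_0\cdots y_n=y$ for which every $\{g_i\ge y_i\}$ is nonempty. By~\eqref{eq:CD}, its size is at least the maximum of $\sum_i|\{g_i\ge y_i\}|-n$ over these choices. Equality holds if all the level sets are intervals starting at $0$. Integrating in $y$, we see that passing to non-increasing rearrangements on $\Z_{\ge0}$ does not increase the left side of~\eqref{eq:func}. It preserves the right side and the condition $\operatorname{supp}(f)\subseteq[m]$.

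For $d\ge2$ put $G_i(w)=\|g_i(\cdot,w)\|_{1/b_i}$ for $w\in\Z$, so that $G_0$ is supported in $[m]$. The inequalities in dimensions $d-1$ and $1$ give
\begin{align*}
\|g_0\sconv\cdots\sconv g_n\|_1&\ge\sum_{w\in\Z}\ \max_{w_0+\dots+w_n=w}\|g_0(\cdot,w_0)\sconv\cdots\sconv g_n(\cdot,w_n)\|_1\\
&\ge\|G_0\sconv\cdots\sconv G_n\|_1\ge\prod_i\|G_i\|_{1/b_i}=\prod_i\|g_i\|_{1/b_i}.\qedhere
\end{align*}
\end{proof}

\end{document}
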